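\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\operatorname*{\mathbb E}}
\newcommand{\cC}{\mathcal C}
\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}
\newcommand{\vu}{\bm u}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\DT}{\Phi_{\mathrm{DT}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Minimizing $\Phi$-Regret Is as Hard as Learning $\Phi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

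\begin{document}
\maketitle

\begin{abstract}
The template of Gordon, Greenwald and Marks [2008] minimizes $\Phi$-regret using two
ingredients: a fixed-point computation and a learning algorithm for the class $\Phi$.
Zhang, Anagnostides, Farina and Sandholm [2024] showed that the first can always be made
efficient. Dagan, Daskalakis, Fishelson and Golowich [2024] and Peng and Rubinstein [2024]
showed that the second can be avoided at constant accuracy. We prove that at
inverse-polynomial accuracy the second cannot be avoided, already in Bayesian games with
two actions. Let $\cC$ be an arbitrary class of Boolean functions, and let the deviator
choose each action by applying a function from $\cC$ to part of the recommendation, or by
inspecting three recommended actions. Regret $\eps$ is attainable in polynomially many
rounds \emph{if and only if} $\cC$ has polynomial VC dimension. When the dimension $D$ is
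superpolynomial, the minimax regret is $\min\{1,\sqrt{D/T}\}$ up to a factor $D^{o(1)}$.
Moreover, regret $\eps$ is attainable in polynomial time only if $\cC$ contains no weak
pseudorandom function. For depth-$k$ decision trees on $N$ coordinates, this exposes a gap
between rounds and running time: $O(2^kN\log N/\eps^2)$ rounds suffice, but time
$N^{\Omega(k)}$ is necessary under the usual hardness assumption for juntas. For bounded
polynomials of degree $k$, we show unconditionally that $N^{\Omega(k)}$ rounds are
necessary. The obstacle common to all of these bounds is that the learner chooses the
inputs on which deviations are evaluated. Our main technical contribution is an oblivious
adversary that uses very simple deviations to force any learner to play a long prescribed
sequence of examples.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Correlated equilibrium}~\citep{Aumann} owes much of its appeal to the fact that it
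can be learned. When every player has small \emph{swap regret}, the empirical distribution
of play is an approximate correlated equilibrium~\citep{FV,HM}. In normal-form games, this
takes polynomially many rounds~\citep{BM}.

Extensive-form games are different, because a player there has exponentially many
strategies. Dagan et al.~\citep{DDFG} and Peng and Rubinstein~\citep{PR} attain swap regret
$\eps$ in $N^{\tilde O(1/\eps)}$ rounds, where $N$ is the dimension of the strategy set.
For inverse-polynomial $\eps$, however, exponentially many rounds are
needed~\citep{DFGSZ}.

A long line of work therefore restricts the deviations to a set $\Phi$ and asks how large
$\Phi$ can be. Regret $\eps$ can be reached in time $\poly(N,1/\eps)$ for linear
deviations~\citep{FP}, for low-degree deviations~\citep{ZAFS}, and for deviations of
polynomial dimension~\citep{Frontier}. These algorithms follow the template of Gordon,
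Greenwald and Marks~\citep{GGM}, which needs a fixed point of each deviation and a
no-external-regret learner over $\Phi$. The first ingredient is now well understood.
Hazan and Kale~\citep{HK} proved that fixed points are necessary for learners that play
points of a convex set. Zhang et al.~\citep{ZAFS} proved that learners that play
distributions need only \emph{fixed points in expectation}, which are always easy to find.
Consequently, if $\Phi$ can be learned, then $\Phi$-regret can be minimized.

It has remained unclear whether the converse holds, and there are two reasons to doubt it.
First, the algorithms of~\citep{DDFG,PR} compete with all deviations without learning any
of them. Second, a deviation is only ever evaluated at strategies that the learner itself
has chosen, so the learner might keep away from the inputs on which $\Phi$ is hard to
learn. Known lower bounds concern particular sets of
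deviations~\citep{DFGSZ,Frontier,AFFLS} and do not exclude this possibility for others.
Our subject is the converse for an arbitrary class. We prove it in full for the number of
rounds, and in an average-case form for running time.

\section{Preliminaries}

We begin with the strategy sets and deviations under study, and then recall the notions of
regret and learning that we use. Logarithms are in base $2$.

\subsection{Strategies and deviations}

We work with the strategy set $\{0,1\}^N$ of a player who has $N$ types and two actions in
a Bayesian game. This is a special case of a tree-form decision problem, so every lower
bound below applies to extensive-form games. A \emph{deviation} is a map
$\phi:\{0,1\}^N\to[0,1]^N$. The following definition turns any function class into a set
of deviations.

\begin{definition}\label{def:phi}
Let $\cC$ be a class of functions $\{0,1\}^m\to[0,1]$. The set $\Phi_N[\cC]$ consists of
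the deviations $\phi$ in which every coordinate $\phi_j(\vx)$ has one of three forms:
\begin{enumerate}
\item a Boolean function of at most three coordinates of $\vx$;
\item $c(\vx_I)$, where $c\in\cC$ and $I$ is a tuple of $m$ distinct coordinates;
\item $x_j\cdot c(\vx_I)$, with $c$ and $I$ as above.
\end{enumerate}
For a sequence of classes $\cC=(\cC_m)_{m\ge1}$, the function $c$ may come from any
$\cC_m$ with $m\le N$.
\end{definition}

Each output thus involves at most one evaluation of one function from $\cC$. We also
consider three concrete sets. In $\DT^k$, every coordinate is a decision tree of depth
$k$. In $\Phi^k_{\mathrm{poly}}$, every coordinate is a $\{0,1\}$-valued polynomial of
degree at most $k$. Both were introduced in~\citep{ZAFS}. In $\Phi^k_{\mathrm{bd}}$, every
coordinate is a $[0,1]$-valued polynomial of degree at most $k$.

\subsection{Regret minimization and learning}

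In round $t$, the learner selects a distribution $\pi^{(t)}$ over $\{0,1\}^N$ and then
observes a utility vector with $\|\vu^{(t)}\|_1\le1$. (This is the normalization
of~\citep{ZAFS} up to a factor of $2$.) Its average \emph{$\Phi$-regret} is
\[
\max_{\phi\in\Phi}\ \frac1T\sum_{t=1}^T\ \E_{\vx\sim\pi^{(t)}}
\left[\vu^{(t)}\cdot(\phi(\vx)-\vx)\right].
\]
A possibly randomized learner \emph{attains regret $\eps$} in $T$ rounds if the expectation
of this quantity is at most $\eps$ for every fixed sequence of utilities. We write
$\Reg(\Phi,T)$ for the infimum of such $\eps$. The \emph{total time} of a learner covers
all rounds and includes drawing a sample from each $\pi^{(t)}$.

A Boolean class \emph{shatters} a set if it realizes every labeling of that set. Its
\emph{VC dimension} is the largest size of a shattered set. A distribution over functions
$c:\{0,1\}^m\to\{0,1\}$ is \emph{$\tau$-secure} if no circuit of size $\tau$ distinguishes,
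with advantage $1/\tau$, independent samples $(z,c(z))$ with $z$ uniform from independent
samples $(z,\text{uniform bit})$. A sequence $(\cC_m)$ \emph{contains a weak pseudorandom
function} if there are distributions over polynomial-size circuits computing members of
$\cC_m$ that, for every polynomial $\tau$, are $\tau(m)$-secure for all large $m$. This is
the standard average-case notion of being hard to learn under the uniform
distribution~\citep{BFKL}.

\section{Overview of our results}

We first state the results that hold for every class, and then specialize to low-degree
deviations. All of our lower bounds use an oblivious adversary.

\subsection{Arbitrary classes of deviations}

Our main theorem determines the minimax regret in terms of the VC dimension.

\begin{theorem}\label{th:vc}
Let $m$ be sufficiently large, let $\cC$ be any class of Boolean functions on $\{0,1\}^m$
with VC dimension $D\ge m$, and put $\Gamma=2^{\sqrt{\log D\cdot\log m}}$. For all
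$N\ge\Gamma^4$ and $T\le2^{m^2}$,
\[
\Gamma^{-30}\min\left\{1,\sqrt{\frac DT}\right\}\ \le\ \Reg(\Phi_N[\cC],T)\ \le\
O\left(\sqrt{\frac{Nm(D+\log N)}{T}}\right).
\]
\end{theorem}

The upper bound follows from the known template and holds for all $N\ge m$ and all $T$.
The lower bound is our contribution. When $\log D/\log m\to\infty$ we have
$\Gamma=D^{o(1)}$. For $N=\lceil\Gamma^4\rceil$, the minimax regret is then
$\min\{1,\sqrt{D/T}\}$ up to a factor $D^{o(1)}$, so the template is essentially optimal
for every such class. In particular, we obtain a dichotomy.

\begin{corollary}\label{cor:iff}
Let $\cC=(\cC_m)$ be any sequence of Boolean classes. Regret $\eps$ with respect to
$\Phi_N[\cC]$ is attainable in $\poly(N,1/\eps)$ rounds if and only if the VC dimension of
$\cC_m$ is bounded by a polynomial in $m$.
\end{corollary}

Computational hardness of learning carries over as well.

\begin{theorem}\label{th:prf}
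If $\cC=(\cC_m)$ contains a weak pseudorandom function, then no learner attains
$\Phi_N[\cC]$-regret $\eps$ in total time $\poly(N,1/\eps)$.
\end{theorem}

\subsection{Low-degree deviations}

Zhang et al.~\citep{ZAFS} attain $\DT^k$-regret $\eps$ in $N^{O(k)}/\eps^2$ rounds. The
exponent $k$ is not needed in the number of rounds.

\begin{proposition}\label{prop:dt}
There is a learner that attains $\DT^k$-regret $\eps$ in $O(2^kN\log N/\eps^2)$ rounds,
using $N^{O(k)}/\eps$ arithmetic operations per round.
\end{proposition}

This suggests looking for an algorithm with total time $f(k)\cdot\poly(N,1/\eps)$. We show
that none exists unless juntas are easy. A \emph{$k$-junta} is a Boolean function that
depends on at most $k$ of its inputs.

\begin{assumption}\label{as:junta}
There is $\kappa>0$ such that, for every sufficiently large $k$ and all large $m$, some
distribution over $k$-juntas on $m$ variables is $m^{\kappa k}$-secure.
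\end{assumption}

This is the quantitative form of a hardness conjecture that goes back to Blum et
al.~\citep{BFKL}; see also~\citep{ABW}. Their candidate is the exclusive-or of a parity and
a majority on secret sets of variables. The best known algorithms for learning $k$-juntas
take time $m^{\Theta(k)}$~\citep{MOS,Valiant}.

\begin{theorem}\label{th:junta}
Under Assumption~\ref{as:junta}, there is $c>0$ such that for every sufficiently large
$k$, no learner attains $\DT^k$-regret $(\log N)^{-5k}$ in total time $N^{ck}$ for all
large $N$. The same holds for $\Phi^k_{\mathrm{poly}}$.
\end{theorem}

Under this assumption, the running time in~\citep{ZAFS} is therefore optimal for $\DT^k$
up to the constant in the exponent. Trees of depth $\log N$ are an example of deviations
for which polynomially many rounds suffice but polynomial time does not. Some smallness of
the accuracy is needed in Theorem~\ref{th:junta}, because constant accuracy is attainable
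in time independent of $k$~\citep{DDFG,PR}.

Once polynomials may take values in $[0,1]$, the exponent $k$ returns to the number of
rounds, and no assumption is needed.

\begin{theorem}\label{th:bd}
For every $k\ge1$ there is $c_k>0$ such that, for all large $N$ and all
$T\le c_kN^{k/2}$,
\[
\Reg(\Phi^{2k+1}_{\mathrm{bd}},T)\ \ge\ c_k(\log N)^{-4k-7}.
\]
\end{theorem}

This matches the upper bound of $N^{O(k)}/\eps^2$ rounds in~\citep{Frontier} up to the
constant in the exponent. It also addresses a question of Anagnostides et
al.~\citep{AFFLS}, who asked for stronger lower bounds for low-degree polynomials.

\section{Technical contributions}

All of our lower bounds come from one adversary, which is analyzed in
Lemma~\ref{lem:force}. Its aim is to make the learner play many examples $z$ in turn, each
in a designated block of coordinates, just when a separate coordinate is rewarded
according to a label $c(z)$. If the learner cannot predict the label, the deviation that
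applies $c$ to the block is profitable. Rewarding the example is not enough to make the
learner play it. The examples change quickly, and a learner that ignores them need not
have any regret. We overcome this in two steps.

\subsection{Forcing the learner to keep time}

The adversary traverses a binary tree. At each node it explores the left subtree. It then
explores the right subtree only if a hidden bit, the \emph{gate} of that node, is open.
Trees with randomly omitted parts also underlie the swap regret lower bounds
of~\citep{DDFG,PR,DFGSZ}. There, however, the deviator may read the whole strategy and
respond arbitrarily, whereas ours reads three bits or evaluates one function.

We want a coordinate that truthfully reports which subtree is being explored. Suppose the
coordinate earns $\rho$ for reporting ``left'' in the left subtree and $1$ for reporting
``right'' in the right subtree. The constant deviation to ``right'' bounds the frequency
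of late reports by about $\rho$. Early reports are punished by a deviation that knows the
gate and resets the coordinate when the right subtree is never going to come. The
difficulty is that this deviation predicts the gate from the learner's own strategy, and
so errs with some frequency $q$. That leaves room for $q/\rho$ early reports. No choice of
$\rho$ gives a total error below about $\sqrt q$, which is too large to iterate.

Our solution is a \emph{clock} of $M$ coordinates with weights
$\rho=2^{1-M},2^{2-M},\dots,1$, together with deviations that pass the report ``right''
from each coordinate to the next. The first coordinate is almost never late. Each
coordinate is early rarely enough that the next one is only slightly later. The last
coordinate is then wrong with frequency about $2^{-M}+Mq$, which is \emph{linear} in $q$.

\subsection{Forcing the learner to play examples}

A tree with $T$ nodes cannot have a separate clock at each node, since $T$ is much larger
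than $N$. We cut the tree into $K$ \emph{generations} of depth $h$ and reuse the same
$2^h$ clocks for all subtrees of a generation. Each such subtree has an example as its
\emph{key}. Both the gates of the subtree and the keys of the subtrees below it are values
of functions from $\cC$ at that key.

Now suppose that the learner plays the current key. The deviator can then predict the
gates, which forces the clocks to be accurate. The deviator can also compute every
candidate for the next key. Three-bit selection rules, driven by the clocks, route the
right candidate to a fixed block, and this forces the learner to play the next key. Errors
only add up within a generation, and they are multiplied between generations. The number
of examples grows like $2^{hK}$, while the dimension grows only like $2^h$.

For Theorem~\ref{th:vc}, the keys are points of a shattered set, so $\cC$ can realize any
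gates and any choice of next keys. For Theorems~\ref{th:prf} and~\ref{th:junta}, the keys
are generated pseudorandomly down the tree, in the manner of Goldreich, Goldwasser and
Micali~\citep{GoGoMi}.

\section{Further related research}

Rakhlin, Sridharan and Tewari~\citep{RST} bound $\Phi$-regret from above by sequential
complexity measures. On the lower bound side, Daskalakis et al.~\citep{DFGSZ} treat the set
of all deviations. For that set their bound is exponential in a power of $N$, and is
stronger than what Theorem~\ref{th:vc} gives. The closest result to ours is that of Zhang
et al.~\citep{Frontier}, who exhibit a family of deviations whose dimension governs the
number of rounds. Anagnostides et al.~\citep{AFFLS} prove a tight lower bound for linear
deviations. Theorem~\ref{th:vc} differs from these results in that the class is given
rather than chosen. The use of cryptography to rule out efficient learning goes back to
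Kearns and Valiant~\citep{KV}, in a model where the learner has no control over the
examples.

A separate line of work studies the centralized computation of correlated equilibria with
exponentially many strategies. PPAD-hardness under bounds on the support is known for
polytope games~\citep{FixedSets} and for extensive-form games~\citep{CHPS}. Those results
concern unrestricted deviations, and they neither imply ours nor follow from ours.

\section{Conclusions and future research}

We showed that a learner gains essentially nothing from choosing the inputs to the
deviations, once the accuracy is inverse polynomial. The number of rounds is governed by
the VC dimension, and hardness of learning becomes hardness of regret minimization.

Three limitations remain. First, our computational result is not an exact equivalence.
Efficient online learning of $\cC$ is sufficient, whereas we prove only that the absence of
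weak pseudorandom functions is necessary. Second, Definition~\ref{def:phi} lets $\cC$ act
on any block of coordinates and includes three-bit rules. We do not characterize sets
$\Phi$ that lack this structure. Third, our bounds concern regret minimization. They leave
open whether a centralized algorithm can compute a $\DT^k$-equilibrium in time
$f(k)\cdot\poly(N,1/\eps)$.

\appendix

\section{Further preliminaries}\label{app:upper}

Our upper bounds combine multiplicative weights with the expected fixed points
of~\citep{ZAFS}. We recall the argument.

\begin{proposition}[\citealp{GGM,ZAFS}]\label{prop:upper}
For every finite $\Phi$ and every $L\ge1$, there is a learner that attains regret
$\sqrt{\ln|\Phi|/T}+1/L$ in $T$ rounds.
\end{proposition}

\begin{proof}
Run multiplicative weights over $\Phi$, where the gain of $\phi$ in round $t$ is
$\E_{\vx\sim\pi^{(t)}}[\vu^{(t)}\cdot\phi(\vx)]$. The gains in a round lie in an interval
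of length $1$, so the average external regret is at most $\sqrt{\ln|\Phi|/T}$~\citep{CBL}.
Let $\bar\phi$ be the current weighted average of the deviations, and let $\beta(\vy)$ be
the product distribution with mean $\vy$. Starting from any $\vy_1\in[0,1]^N$, put
$\vy_{l+1}=\E_{\vx\sim\beta(\vy_l)}\bar\phi(\vx)$, and let $\pi^{(t)}$ be the uniform
mixture of $\beta(\vy_1),\dots,\beta(\vy_L)$. Then
$\E_{\vx\sim\pi^{(t)}}[\bar\phi(\vx)-\vx]=(\vy_{L+1}-\vy_1)/L$, whose inner product with
$\vu^{(t)}$ is at most $1/L$.
\end{proof}

A Boolean class on $\{0,1\}^m$ with VC dimension $D$ has at most $(2^m+1)^D$
members~\citep{Sauer}. Each coordinate of a deviation in $\Phi_N[\cC]$ therefore has at
most $256N^3+2N^m(2^m+1)^D$ possibilities. Hence $\ln|\Phi_N[\cC]|=O(Nm(D+\log N))$, which
gives the upper bound in Theorem~\ref{th:vc}. Summing the same count over $m\le N$ gives
the ``if'' direction of Corollary~\ref{cor:iff}.

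\begin{proof}[Proof of Proposition~\ref{prop:dt}]
There are at most $(2N)^{2^k}$ complete decision trees of depth $k$. We may therefore apply
Proposition~\ref{prop:upper} with $\ln|\Phi|\le2^kN\ln(2N)$ and $L=\lceil2/\eps\rceil$. The
weights factor across output coordinates. For one coordinate, the cumulative gain of a
tree is a sum over its leaves labeled $1$, and each term depends only on the path to that
leaf. There are $N^{O(k)}$ paths. The total weight is computed by a recursion on paths,
which sums over the next query and multiplies over its two answers; compare~\citep{FLLK}.
The same recursion gives the probability that a given path ends in a leaf labeled $1$.
Finally, the probability of following a path under a product distribution is an explicit
product.
\end{proof}

\section{Forcing the learner}\label{app:force}

In this section we define the adversary and prove the lemma behind all of our lower
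bounds. Fix positive integers $m,K,h,J$, an integer $M\ge2$, an odd number $R$, and a
horizon $T\ge JR$.

\subsection{The adversary}

An \emph{address} is a string $\omega\in\{0,1\}^{hK}$. A \emph{scenario} consists of
\begin{itemize}
\item a \emph{key} $z_\alpha\in\{0,1\}^m$ for every binary string $\alpha$ of length
$0,h,2h,\dots,Kh$;
\item a \emph{gate} $a_w\in\{0,1\}$ for every binary string $w$ of length less than $hK$;
\item \emph{signs} $\xi_{\omega,1},\dots,\xi_{\omega,R}\in\{-1,1\}$ for every address.
\end{itemize}
We put $y_\omega=1$ if the signs of $\omega$ have positive sum, and $y_\omega=0$ otherwise.
An address is \emph{open} if $a_w=1$ whenever $w1$ is a prefix of it. The adversary visits
the first $J$ open addresses in lexicographic order, or all of them if there are fewer. It
spends $R$ rounds on each. These rounds are \emph{active}. All remaining rounds have zero
utility.

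A class $\cC$ \emph{realizes} the scenario if it contains functions $f^g_v$,
$f^g_{\ell,i}$ and $f^*$ such that
\[
f^g_v(z_\alpha)=a_{\alpha v},\qquad
f^g_{\ell,i}(z_\alpha)=z_{\alpha\ell}[i],\qquad
f^*(z_\omega)=y_\omega
\]
for all $g\in[K]$, all strings with $|\alpha|=(g-1)h$, $|v|<h$ and $|\ell|=h$, all
$i\in[m]$, and all addresses $\omega$. The functions may not depend on $\alpha$ or
$\omega$.

\paragraph{Coordinates.}
A \emph{register} is a block of $m$ coordinates. The learner's strategy has
\begin{itemize}
\item a register $Y^0$, and a register $Y^g_v$ for every $g\in[K]$ and $|v|\le h$;
\item a \emph{clock} $(b^g_{v,1},\dots,b^g_{v,M})$ for every $g\in[K]$ and $|v|<h$;
\item a \emph{test coordinate} $o$.
\end{itemize}
We write $Y^g$ for $Y^g_v$ with $v$ empty. This layout fits whenever
\[
N\ \ge\ N_0:=m+1+K2^{h+1}(m+M).
\]

\paragraph{Utilities.}
Consider an active round with address $\omega=\ell_1\cdots\ell_K$, where $|\ell_g|=h$. Let
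$z^g$ be the key of $\ell_1\cdots\ell_g$, so that $z^0$ is the key of the empty string.
Write $y=y_\omega$, and let $\xi=\xi_{\omega,r}$ if this is the $r$th round at $\omega$. Put
$\rho_i=2^{i-M}$. Each coordinate $j$ receives a weight $W_j$ and a target $\theta_j$, as
follows.
\begin{itemize}
\item The register $Y^0$ has target $z^0$. For every $g$ and every prefix $v$ of $\ell_g$,
including the empty one and $\ell_g$ itself, $Y^g_v$ has target $z^g$. These coordinates
have weight $1/m$.
\item If $v0$ is a prefix of $\ell_g$, then $b^g_{v,i}$ has target $0$ and weight $\rho_i$.
If $v1$ is a prefix of $\ell_g$, then $b^g_{v,i}$ has target $1$ and weight $1$.
\item The test coordinate has target $(1+\xi)/2$ and weight $1$.
\item All other coordinates have weight $0$.
\end{itemize}
The total weight is at most $Z:=3KhM$. The utility vector is $u_j=W_j(2\theta_j-1)/Z$.
Thus $Z$ times the gain of a deviation $\phi$ equals the decrease in weighted error,
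\[
\sum_jW_j\bigl(|x_j-\theta_j|-|\phi_j(\vx)-\theta_j|\bigr).
\]

\subsection{The forcing lemma}

Fix a learner and a distribution over scenarios. Let $X$ be a quantity that depends on the
round and on the strategy $\vx$. We write $\av X$ for $1/T$ times the expected sum of $X$
over the active rounds. The expectation is over the scenario, the learner's randomness,
and $\vx\sim\pi^{(t)}$. Let $\err(Y,z)$ be the fraction of positions where $Y$ and $z$
differ, and put
\[
\delta_g=\av{\err(Y^g,z^g)}\qquad(0\le g\le K).
\]

For $g\in[K]$ and $0\le d<h$, we use the following shorthand in each active round. The
string $v$ is the prefix of $\ell_g$ of length $d$, and $\sigma$ is the next bit of
$\ell_g$. The bit $a$ is the gate of $\ell_1\cdots\ell_{g-1}v$, and $b_i=b^g_{v,i}$. Since
the address is open, $\sigma=1$ implies $a=1$.

If $\cC$ realizes every scenario in the support, we fix realizing functions for each. The
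following quantities measure how often they fail on the learner's version of a key:
\[
q^g_d=\av{|f^g_v(Y^{g-1})-a|},\qquad
q^g_h=\av{\frac1m\sum_{i=1}^m|f^g_{\ell_g,i}(Y^{g-1})-z^g[i]|},\qquad
q^*=\av{|f^*(Y^K)-y|}.
\]

\begin{lemma}\label{lem:force}
Suppose that $\cC$ realizes every scenario in the support, and that for some
$p\in(0,1]$, $s\ge1$, $\nu\ge0$ and $\eta>0$ the following hold.
\begin{description}
\item[(P1)] $p\av{b_i(1-\sigma)}\le\av{b_i(1-\sigma)(1-a)}+\nu$ for all $g$, all $d<h$ and
all $i\in[M]$.
\item[(P2)] $q^g_d\le s\delta_{g-1}+\nu$ for all $g$ and all $d\le h$, and
$q^*\le s\delta_K+\nu$.
\item[(P3)] $\av{\xi(y-o)}\ge\eta$.
\end{description}
If the learner attains $\Phi_N[\cC]$-regret $\eps$, then
\[
\eta\ \le\ \Lambda^{K+1}\bigl(Z\eps+\nu+2^{-M}\bigr),\qquad\text{where }\Lambda=11Mhs/p.
\]
\end{lemma}

\begin{proof}
Put $\eps'=Z\eps$ and $\gamma=\eps'+\nu+2^{-M}$. Any deviation in $\Phi_N[\cC]$, chosen as
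a function of the scenario, decreases the average weighted error by at most $\eps'$. Each
deviation below has the form required by Definition~\ref{def:phi}, and leaves the
coordinates that we do not mention unchanged.

The deviation $Y^0\gets z^0$ gives $\delta_0\le\eps'\le\gamma$. Now fix $g\in[K]$ and
suppose that $\delta_{g-1}\le B$ for some $B\ge\gamma$. We show that
$\delta_g\le\Lambda B$. By (P2), $q^g_d\le2sB$ for all $d\le h$.

In Steps 1 and 2 we fix $d<h$. Each deviation is applied at all strings $v$ of length $d$
at once. In any round, only the current $v$ has nonzero weight.

\emph{Step 1: the clock is rarely early.}
Consider the deviation $b^g_{v,i}\gets b^g_{v,i}\cdot f^g_v(Y^{g-1})$, and write
$f=f^g_v(Y^{g-1})$. If $\sigma=0$, it gains $\rho_ib_i(1-f)\ge\rho_ib_i(1-a)-|f-a|$. If
$\sigma=1$, then $a=1$, and it loses $b_i(1-f)\le|f-a|$. Hence
\[
\rho_i\av{b_i(1-\sigma)(1-a)}\le q^g_d+\eps'.
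\]
Together with (P1) and $\rho_i\le1$, this gives
\begin{equation}\label{eq:early}
\rho_i\av{b_i(1-\sigma)}\ \le\ \frac{q^g_d+\eps'+\nu}{p}\ \le\ \frac{3sB}{p}=:\lambda .
\end{equation}

\emph{Step 2: the clock is rarely late.}
The deviation $b^g_{v,1}\gets1$ gives $\av{(1-b_1)\sigma}\le\rho_1+\eps'$. For $i<M$, the
deviation $b^g_{v,i+1}\gets b^g_{v,i+1}\vee b^g_{v,i}$ gives
\[
\av{b_i(1-b_{i+1})\sigma}\ \le\ \rho_{i+1}\av{b_i(1-\sigma)}+\eps'\ \le\ 2\lambda+\eps',
\]
where we used $\rho_{i+1}=2\rho_i$ and \eqref{eq:early}. If $b_M=0$, then either $b_1=0$,
or $b_i=1$ and $b_{i+1}=0$ for some $i<M$. Also, $\av{b_M(1-\sigma)}\le\lambda$ by
\eqref{eq:early}, since $\rho_M=1$. Therefore
\begin{equation}\label{eq:clock}
\av{|b_M-\sigma|}\ \le\ \lambda+\rho_1+\eps'+(M-1)(2\lambda+\eps')
\ \le\ 2M\lambda+M\gamma\ \le\ 7MsB/p.
\end{equation}

\emph{Step 3: the next key is played.}
For $0\le d\le h$, let $e_d=\av{\err(Y^g_v,z^g)}$, where $v$ is the prefix of $\ell_g$ of
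length $d$. The deviation $Y^g_\ell[i]\gets f^g_{\ell,i}(Y^{g-1})$, applied to all $\ell$
and $i$, gives
\[
e_h\le q^g_h+\eps'\le3sB.
\]
For $d<h$, consider the deviation that, for all $v$ of length $d$, replaces $Y^g_v$ by
$Y^g_{v0}$ if $b^g_{v,M}=0$ and by $Y^g_{v1}$ otherwise. Each output depends on three
coordinates. When $b_M=\sigma$, the new content is that of the register $Y^g_{v\sigma}$ on
the current path. Hence, by \eqref{eq:clock},
\[
e_d\le e_{d+1}+\av{|b_M-\sigma|}+\eps'\le e_{d+1}+8MsB/p.
\]
Summing over $d$ gives $\delta_g=e_0\le3sB+8hMsB/p\le\Lambda B$.

By induction, $\delta_K\le\Lambda^K\gamma$. Finally, the deviation $o\gets f^*(Y^K)$ gains
\[
\av{\xi(f^*(Y^K)-o)}\ge\av{\xi(y-o)}-q^*\ge\eta-q^*.
\]
Therefore $\eta\le q^*+\eps'\le3s\Lambda^K\gamma\le\Lambda^{K+1}\gamma$.
\end{proof}

\subsection{Independent scenarios}

Conditions (P1) and (P3) say that the learner cannot foresee gates or signs. We call a
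random scenario \emph{$p$-independent} if the gates, the signs and the collection of keys
are mutually independent, each gate is $0$ with probability $p$, and each sign is uniform.

\begin{lemma}\label{lem:indep}
For a $p$-independent scenario and any learner, \textup{(P1)} holds with $\nu=0$.
Moreover, $\av{\xi(y-o)}\ge\av1/(3\sqrt R)$, and $\av{\xi(y-o)}=\av1/2$ if $R=1$.
\end{lemma}

\begin{proof}
The gate $a_w$ affects only addresses with prefix $w1$, and these come after all addresses
with prefix $w0$. Thus $a_w$ does not affect whether the address of round $t$ has prefix
$w0$. When the address does have that prefix, $a_w$ does not affect any utility up to
round $t$ either. Summing over $t$ and $w$ gives
$\av{b_i(1-\sigma)(1-a)}=p\av{b_i(1-\sigma)}$.

The current sign is independent of the gates and of all earlier utilities, so
$\av{\xi o}=0$. Let $S$ be a sum of $R$ uniform signs. Each visited address contributes
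$\E\max\{S,0\}=\E|S|/2$ over its $R$ rounds, so $\av{\xi y}=\av1\cdot\E|S|/(2R)$. The claim
follows from $\E|S|\ge\sqrt{R/2}$~\citep{Szarek}, and from $\E|S|=1$ when $R=1$.
\end{proof}

\begin{lemma}\label{lem:active}
Consider a $p$-independent scenario.
\begin{enumerate}
\item If $p=1/(2hK)$ and $J\le2^{hK}$, then $\av1\ge JR/(2T)$.
\item If $p=1/2$, $R=1$ and $J=T\le\frac12(3/2)^{hK}$, then $\av1\ge3/7$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the number of open addresses, so that $\av1=R\,\E\min\{X,J\}/T$. In the first
case, each address is open with probability at least $(1-p)^{hK}\ge1/2$, and
$\min\{X,J\}\ge JX/2^{hK}$. In the second case, $X$ is generation $hK$ of a branching
process in which each individual has one or two children with equal probability. Its mean
is $\mu=(3/2)^{hK}$ and its variance is $\mu(\mu-1)/3\le\mu^2/3$. By Cantelli's
inequality, $X\ge\mu/2$ with probability at least $3/7$.
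\end{proof}

\section{Lower bounds on the number of rounds}

\subsection{Proof of Theorem~\ref{th:vc} and Corollary~\ref{cor:iff}}

The upper bounds were proved in Appendix~\ref{app:upper}. For the lower bound, set
\[
K=\left\lceil\sqrt{\frac{\log D}{\log m}}\right\rceil,\qquad
h=\left\lfloor\frac{\log D}{K}\right\rfloor,\qquad
M=m^2,\qquad p=\frac1{2hK}.
\]
Since $m\le D\le2^m$, we have $h\ge1$ and
\[
m\le\Gamma,\qquad m^K\le\Gamma^2,\qquad 2^h\le\Gamma,\qquad
D/\Gamma^2\le2^{hK}\le D,\qquad hK\le m,\qquad K\le2\sqrt m.
\]
In particular, $N_0\le\Gamma^4$ for large $m$. Let $J=\min\{T,2^{hK}\}$, and let $R$ be the
largest odd number that is at most $T/J$. Then $JR\ge T/3$.

For each $g\in\{0,\dots,K\}$, assign distinct points of a shattered set to the $2^{gh}$
strings of length $gh$ as their keys. Draw the gates and signs so that the scenario is
$p$-independent. Each realizing function is prescribed on distinct points of a shattered
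set, so $\cC$ realizes every such scenario.

We now check the conditions of Lemma~\ref{lem:force} with $\nu=0$. A realizing function
can fail on $Y$ only if $Y$ differs from the key $z$, in which case $\err(Y,z)\ge1/m$.
Thus (P2) holds with $s=m$. By Lemmas~\ref{lem:indep} and~\ref{lem:active}, (P1) holds,
and (P3) holds with
\[
\eta=\frac1{18}\sqrt{\frac JT}\ \ge\ \frac1{18\,\Gamma}\min\left\{1,\sqrt{\frac DT}\right\}.
\]
For large $m$, we have $\Lambda\le22m^5\le m^6$. Hence
$\Lambda^{K+1}\le m^{12K}\le\Gamma^{24}$, and also $Z\le3m^3\le\Gamma^4$. Since
$T\le2^{m^2}$,
\[
\Lambda^{K+1}2^{-M}\le2^{24\sqrt m\log m-m^2}\le2^{-m^2/2}/36\le\eta/2.
\]
Lemma~\ref{lem:force} now gives
$\eps\ge\eta/(2\Gamma^{28})\ge\Gamma^{-30}\min\{1,\sqrt{D/T}\}$. This proves
Theorem~\ref{th:vc}.

For the ``only if'' direction of Corollary~\ref{cor:iff}, suppose that the VC dimension $D$
of $\cC_m$ is not polynomially bounded. Along some subsequence we then have
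$\log D/\log m\to\infty$, and so $\Gamma=D^{o(1)}$. Take $N=\lceil\Gamma^4\rceil$ and
$\eps=\Gamma^{-30}/2$. By Theorem~\ref{th:vc}, attaining regret $\eps$ takes more than
$D=(N/\eps)^{\omega(1)}$ rounds. \qed

\subsection{Proof of Theorem~\ref{th:bd}}

Let $n=2^h$ and $m=kn$. We view a register $Y$ as $k$ blocks
$Y_{(1)},\dots,Y_{(k)}\in\{-1,1\}^n$. Let $H_1,\dots,H_n$ be the rows of a Hadamard matrix.
For a block $Y_{(j)}$, the numbers $(H_r\cdot Y_{(j)}/n)^2$, for $r\in[n]$, sum to $1$ by
Parseval's identity. Consequently, for every $F:[n]^k\to\{0,1\}$,
\[
c_F(Y)=\sum_{r\in[n]^k}F(r)\prod_{j=1}^k\left(\frac{H_{r_j}\cdot Y_{(j)}}{n}\right)^2
\]
is a $[0,1]$-valued polynomial of degree at most $2k$. Let $\cC$ be the class of these
polynomials. Then $\Phi_N[\cC]\subseteq\Phi^{2k+1}_{\mathrm{bd}}$.

At the point $z=(H_{r_1},\dots,H_{r_k})$ we have $c_F(z)=F(r)$, so $\cC$ realizes every
labeling of these $n^k$ points. Suppose that block $j$ of $Y$ differs from $H_{r_j}$ in a
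fraction $e_j$ of its positions. Then
\[
|c_F(Y)-F(r)|\ \le\ 1-\prod_{j}(1-2e_j)^2\ \le\ 4\sum_je_j\ =\ 4k\err(Y,z).
\]

Take $K=k$, $M=h^2$, $p=1/(2hK)$, $R=1$ and $J=T\le n^k$. Use the points above as keys,
distinct for strings of equal length, in a $p$-independent scenario. Then (P1)--(P3) hold
with $\nu=0$, $s=4k$ and $\eta=1/4$. We have $\Lambda=88k^2h^4$ and $Z=3kh^3$, and
$\Lambda^{k+1}2^{-M}\to0$ as $h\to\infty$. Lemma~\ref{lem:force} therefore gives
$\eps=\Omega_k(h^{-4k-7})$. Finally, $N_0=O(k^2n^2)$, so for a given $N$ we may choose
$n=\Theta(\sqrt N/k)$. \qed

\section{Lower bounds on running time}

\subsection{Pseudorandom scenarios}

Throughout this section, $p=1/2$, $R=1$ and $J=T\le\frac12(3/2)^{hK}$. The \emph{ideal}
scenario has independent uniform keys, gates and signs. Given a distribution $\mathcal D$
over $\cC$, the \emph{real} scenario is generated as follows. We draw the first key
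uniformly, and we draw all the functions $f^g_v$, $f^g_{\ell,i}$ and $f^*$ independently
from $\mathcal D$. We then \emph{define} the remaining keys, the gates and the signs by the
equations in the definition of realization. Thus $\cC$ realizes the real scenario.

A \emph{statistic} is a $[0,1]$-valued quantity that can be computed in time $N^{O(1)}$
from $\vx$, the current address, and the keys, gates and sign along it.

\begin{lemma}\label{lem:hybrid}
There is an absolute constant $c_0$ with the following property. Let $t_0$ bound both the
total time of the learner and the circuit size of the functions in the support of
$\mathcal D$. Suppose that $\mathcal D$ is $\tau$-secure with $\tau\ge(Nt_0)^{c_0}$. Then,
for each statistic $X$ used below, the real and ideal values of $\av X$ differ by at most
$\nu_0:=N/\tau$.
\end{lemma}

\begin{proof}
There are at most $N$ functions. We replace them one at a time, in increasing order of $g$
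and with $f^*$ last. A replaced function is simulated by a fresh uniform bit for each
string $\alpha$ at which it is needed. This leads from the real scenario to the ideal one.

Consider the step at which a function $f$ is replaced. All functions of earlier
generations have already been replaced, so the keys at which $f$ is evaluated are
independent and uniform. The first $T$ open addresses can be found by depth-first search,
which involves at most $T$ of these keys. A distinguisher takes these keys from its
examples and uses the labels as the values of $f$. It simulates everything else, including
the learner. It then picks a uniform round $t$ and samples $\vx\sim\pi^{(t)}$. It accepts
with probability $X$ if the round is active, and rejects otherwise.

The acceptance probability is the value of $\av X$ before or after the step, according to
whether the labels are genuine or uniform. By averaging, the other functions and the coins
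can be fixed without reducing the advantage. The result is a circuit of size
$(Nt_0)^{O(1)}$, so the step changes $\av X$ by at most $1/\tau$.
\end{proof}

By Lemmas~\ref{lem:indep}, \ref{lem:active} and~\ref{lem:hybrid}, the real scenario
satisfies (P1) for any $\nu\ge2\nu_0$. It satisfies (P3) with $\eta=3/14-2\nu_0$, and this
is at least $1/5$ when $\nu_0\le1/140$.

\subsection{Proof of Theorem~\ref{th:prf}}

Suppose that a learner attains regret $\eps$ in total time $(N/\eps)^c$, where $c\ge1$.
Set
\[
K=\lceil24c\rceil,\qquad h=K\lceil\log m\rceil,\qquad M=m,\qquad
N=m^{K+2},\qquad \eps=m^{-3K-6},
\]
and let $m$ be large. Then $N\ge N_0$, and the horizon satisfies
\[
T\le m^{c(4K+8)}\le m^{K^2/2}\le\tfrac12(3/2)^{hK}.
\]
Use the real scenario generated by the weak pseudorandom function. As in the proof of
Theorem~\ref{th:vc}, (P2) holds with $s=m$. Thus $\Lambda\le m^3$ and $Z\le m^2$. Choose
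the polynomial $\tau$ large enough that Lemma~\ref{lem:hybrid} applies and
$\nu:=2\nu_0\le m^{-3K-4}$. Lemma~\ref{lem:force} gives
\[
\tfrac15\ \le\ m^{3K+3}\left(2m^{-3K-4}+2^{-m}\right),
\]
which is false for large $m$. \qed

\subsection{Proof of Theorem~\ref{th:junta}}

To obtain an exponent linear in $k$, we need (P2) with $s=O(k)$ in place of $s=m$. This is
not automatic, because the learner might concentrate its errors on the few variables that
the current junta reads. We prevent it by hiding those variables.

Let $\mathcal D$ be the distribution over $k$-juntas from Assumption~\ref{as:junta},
composed with a uniformly random permutation of the inputs. It remains $\tau$-secure for
$\tau=m^{\kappa k}$. In the real scenario, we now take each function to be
$f=f'\oplus f''$, where $f'$ and $f''$ are drawn independently from $\mathcal D$. Let $\cC$
be the class of $2k$-juntas. Then $\Phi_N[\cC]\subseteq\DT^{2k+1}\subseteq
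\Phi^{2k+1}_{\mathrm{poly}}$.

Run the proof of Lemma~\ref{lem:hybrid}, replacing only the functions $f''$ by uniform
bits. The final scenario is ideal and independent of all the functions $f'$. The
distinguisher knows these functions throughout. Hence the lemma also holds for statistics
that depend on them. By symmetry, it holds for statistics that depend on the functions
$f''$ instead. In particular, (P1) and (P3) hold as before.

Fix one of the quantities $q$ in (P2), and let $\delta$ be the corresponding key error. In
each round, let $E$ be the set of positions where the learner's input register differs
from the key, so that $\delta=\av{|E|/m}$. Let $S'$ and $S''$ be the sets of relevant
variables of the two halves of the function in use. (For $q^g_h$, we also average over
$i$.) The function can fail only if $E$ meets $S'\cup S''$, so
\[
q\le\av{|E\cap S'|}+\av{|E\cap S''|}.
\]
In the ideal scenario, the functions $f'$ are independent of the play, and each variable
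is relevant to a given $f'$ with probability at most $k/m$. There we have
$\av{|E\cap S'|}\le k\av{|E|/m}$. Applying Lemma~\ref{lem:hybrid} to the statistics
$|E\cap S'|/k$ and $|E|/m$ gives $\av{|E\cap S'|}\le k\delta+2k\nu_0$ in the real scenario.
The same bound holds for $S''$. Thus (P2) holds with $s=2k$ and $\nu=4k\nu_0$.

Now set $m=2^h$, $N=m^3$, $K=2k$ and $M=h^2$, and let $h$ tend to infinity with $k$ fixed.
Then $N\ge N_0$. Put $c_1=\min\{1/3,\kappa/(6c_0)\}$. Suppose that a learner attains
$\DT^{2k+1}$-regret $\eps\le(\log N)^{-10k}$ in total time $t_0=N^{c_1k}$. Its horizon
satisfies $T\le m^k\le\frac12(3/2)^{hK}$. For sufficiently large $k$, we also have
$(Nt_0)^{c_0}\le\tau$ and $\nu_0\le1/m$. Since $\Lambda=44kh^3$ and $Z=6kh^3$,
Lemma~\ref{lem:force} gives
\[
\tfrac15\ \le\ (44kh^3)^{2k+1}\left(6kh^{3-10k}+4k\,2^{-h}+2^{-h^2}\right).
\]
For $k\ge2$, the right-hand side tends to $0$, which is a contradiction. For a given depth
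$k'$, apply this with $k=\lfloor(k'-1)/2\rfloor$. Since $10k\le5k'$, and $k\ge k'/3$ for
large $k'$, the theorem follows with $c=c_1/3$. \qed

\end{document}
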